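\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbb X}
\newcommand{\cX}{\mathcal X}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\eps}{\varepsilon}

\title{The price of confidence and robust estimation in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Taking a median of estimators computed on disjoint blocks lowers the failure
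probability to $e^{-t}$ and multiplies the sample size by $t$. We characterize
the true cost of confidence in an arbitrary estimation problem with i.i.d.\ data
and a metric loss. Up to absolute constants in the accuracy and the sample size,
three tasks are equivalent: estimation with failure probability $e^{-t}$; the same
in the presence of $t$ adversarial outliers; and estimation with constant
probability after $t$ observations are deleted, together with testing between two
balls at level $e^{-t}$. The reductions use the given estimator as a black box.
We deduce that, for the mean under martingale noise with bounded covariance and in
every norm, the optimal radius is the constant-confidence radius plus a
one-dimensional sub-Gaussian term. A similar formula holds in convex models with
bounded densities. We also show that a geometric median over overlapping
subsamples reduces the factor $t$ to $\sqrt t$ for any estimator that is stable
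under small changes of the distribution, and that $\sqrt t$ is optimal.
\end{abstract}

\section{Introduction}

Suppose that a parameter $\theta$ with values in a Banach space, or in any metric
space, can be estimated from $n$ independent observations to accuracy $r(n)$ with
probability $9/10$. What accuracy is possible with probability $1-e^{-t}$? How
does the answer change if $t$ observations are replaced by outliers?

One answer holds in complete generality. Following Nemirovski and Yudin \cite{NY},
split the sample into about $t$ blocks, run the estimator on each, and aggregate.
Minsker \cite{Mi} showed that the geometric median performs the aggregation in
Banach spaces; see also Hsu and Sabato \cite{HS}. The resulting accuracy is of
order $r(n/t)$. The Gaussian case suggests a much better, additive, bound:
\begin{equation}\label{eq:goal}
\Pr\Bigl(\|\hat\theta-\theta\|>C\bigl(r(cn)+\sigma\sqrt{t/n}\bigr)\Bigr)\le e^{-t},
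\end{equation}
where the second term is the cost of deciding between just two candidates.
Lugosi and Mendelson proved \eqref{eq:goal} for the mean in Euclidean space
\cite{LM1}. For general norms, the known bounds are stated in terms of the error of
the sample mean or a Gaussian width \cite{LM2,DL,BM}. Aden-Ali et al.\ \cite{ACHLZ}
recently showed that neither quantity gives the minimax risk in general, and they
left the high-probability theory for general norms open.

Additive bounds are now known in many other problems \cite{LM3}. Ma, Verchand and
Samworth \cite{MVS} found, in a series of examples, that the minimax quantile is the
minimax risk plus a two-point term. It has also been noticed repeatedly that, for
heavy-tailed data, $t$ and the number of outliers enter the optimal rates in the
same way. These results are proved one problem at a time. For a general problem,
the available method is still to split the sample.

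The purpose of this paper is to give a general method that loses only constant
factors. We prove the following.
\begin{enumerate}
\item[(1)] If an estimator succeeds with constant probability after $Ct$
observations are deleted, then its failure probability can be lowered to $e^{-t}$.
The cost is a constant factor in the sample size and in the error, plus an additive
two-point term (Theorem~\ref{th:main}).
\item[(2)] Any estimator with failure probability $e^{-t}$ can be made robust to $t$
adversarial outliers (Theorem~\ref{th:outliers}). Hence the conditions in (1) are
also necessary, and we obtain a characterization of the minimax quantile in every
i.i.d.\ model (Theorem~\ref{th:equiv}).
\item[(3)] If an estimator is stable under small changes of the distribution, then
the geometric median of $O(t)$ of its values on overlapping subsamples has accuracy
of order $r(n/\sqrt t)$ instead of $r(n/t)$ (Theorem~\ref{th:sqrt}).
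\end{enumerate}
In Section~\ref{sec:examples} we remove the deletion hypothesis in two broad
settings and obtain the additive formula with $r$ equal to the minimax
constant-confidence radius, whatever that radius may be. The first is estimation of
the mean in an arbitrary norm under martingale noise. The second is estimation of an
affine vector parameter in a convex model with bounded densities.
Section~\ref{sec:sharp} shows that the hypothesis cannot be removed in general.

Several earlier results are close to ours. For \emph{real-valued} linear functionals
in convex models, the minimax quantile is a two-point quantity by the theory of
Donoho and Liu \cite{DoL,PW}. Cherapanamjeri and Lee \cite{CL} proved that
adversarially robust estimators automatically succeed with high probability, and
derived optimal heavy-tailed estimators for the mean, the covariance and linear
regression. In a general problem, concentration in the Hamming metric turns
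robustness to $t$ outliers into an exponent of order $t^2/n$, whereas (1) gives an
exponent of order $t$. They also showed that a black-box reduction in the opposite
direction may have to remove nearly all outliers. This is consistent with (2), which
searches through all subsamples. Diakonikolas, Gouleakis, Peebles and Price
\cite{DGPP} obtained a factor $\sqrt t$ for identity testing and asked when the
standard amplification is optimal. Subsampling was used by Blanc and Valiant
\cite{BV} to compare adaptive and oblivious adversaries, at a polynomial cost in the
sample size.

\section{Subsamples of an atypical sample}\label{sec:lemmas}

Observations take values in a standard Borel space $\cX$, and parameters in a
separable metric space $(\mathbb M,\rho)$. Estimators and tests may be randomized,
and each call uses fresh randomness. The letters $c,C$ denote positive absolute
constants, and $t\ge1$ throughout. If $\nu,\pi$ are probability measures and
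$0\le f\le1$, the data processing inequality gives
\begin{equation}\label{eq:entropy}
\nu(f)\log\frac1{\pi(f)}\le\KL(\nu\|\pi)+\log2 .
\end{equation}

Both lemmas of this section say that a sample from an event of probability $e^{-t}$
still has many useful subsamples. As in Marton's proof of the blowing-up lemma
\cite{Ma}, we condition on the event and expand the relative entropy one observation
at a time. The first lemma concerns short subsamples. Its pigeonhole step is the one
used in correlation rounding \cite{RT,BV}.

\begin{lemma}\label{lem:short}
Let $f:\cX^m\to[0,1]$ and $\kappa>0$. Assume that $Q^m(f)\le1/10$ for every $Q$ with
$\KL(Q\|P)\le\kappa$. For $x\in\cX^N$, let $U(x)$ be the average of
$f(x_{i_1},\dots,x_{i_m})$ over all ordered tuples of distinct indices. If
$N\ge40\max(m\sqrt t,\,t/\kappa)$, then $P^N(U>1/5)\le e^{-t}$.
\end{lemma}

\begin{proof}
Suppose that $P^N(U>1/5)=e^{-L}$ with $L<t$, and let $X$ have law
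$P^N(\,\cdot\mid U>1/5)$. This law is exchangeable. Let $Q_j$ be the conditional law
of $X_{j+1}$ given $X_1,\dots,X_j$, and put $a_j=\E\,\KL(Q_j\|P)$. By the chain rule,
$\sum_{j<N}a_j=L$. By exchangeability, $Q_j=\E[Q_{j+1}\mid X_1,\dots,X_j]$, so
convexity shows that $a_j$ is nondecreasing. In particular, $a_j\le2L/N$ for
$j\le N/2$.

Put $\ell=\lfloor N/(2m)\rfloor\ge N/(4m)$. For some $j\in\{0,m,\dots,(\ell-1)m\}$,
\[
a_{j+m}-a_j\le\frac{2L}{N\ell}\le\frac{8mL}{N^2}.
\]
Let $\nu_j$ be the conditional law of $(X_{j+1},\dots,X_{j+m})$ given
$X_1,\dots,X_j$. All its marginals equal $Q_j$. Therefore
\[
\E\,\KL(\nu_j\|Q_j^m)=\E\,\KL(\nu_j\|P^m)-ma_j
=\sum_{i=0}^{m-1}(a_{j+i}-a_j)\le\frac{8m^2L}{N^2}.
\]
The inequalities of Pinsker and Markov now give
\[
\E U(X)=\E\nu_j(f)\le\E Q_j^m(f)+\frac{2m\sqrt L}{N}
\le\frac1{10}+\frac{2L}{N\kappa}+\frac{2m\sqrt L}{N}\le\frac15 .
\]
This is impossible, since $U(X)>1/5$ almost surely.
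\end{proof}

The second lemma concerns subsamples of proportional size. We state it for a class
of dependent sequences, since the proof is the same. Let $\cQ$ be a set of
distributions on $\cX$ that is closed under mixtures. A \emph{$\cQ$-sequence} is a
process $(Y_j)$, adapted to a filtration $(\cG_j)$, such that the law of $Y_j$ given
$\cG_{j-1}$ belongs to $\cQ$. A deterministic subsequence of a $\cQ$-sequence is again
a $\cQ$-sequence. The main case is $\cQ=\{P\}$, which gives i.i.d.\ data.

\begin{definition}
Let $(Y_j)_{j\ge1}$ be a $\cQ$-sequence. Let $\xi_j\in\{0,1\}$ be adapted to the same
filtration, with $\sum_j\xi_j\le k$ and $\Pr(\xi_j=1\mid\cG_{j-1})\le1/2$. The vector
$Z=(Z_1,\dots,Z_m)$ of the first $m$ terms $Y_j$ with $\xi_j=0$ is called a
\emph{$k$-censored sample} of size $m$ from $\cQ$.
\end{definition}

The censor is a weak adversary: it inserts nothing and cannot look ahead.

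For $x\in\cX^{6m}$ and a mask $\eps\in\{0,1\}^{6m}$, let $x_\eps$ consist of the first
$m$ entries $x_i$ with $\eps_i=1$. If there are fewer than $m$ such entries, we set
$f(x_\eps)=0$ for every $f$. We write $\E_\eps$ for the average over all masks.

\begin{lemma}\label{lem:long}
Let $40t\le k\le m$. Let $f:\cX^m\to[0,1]$ satisfy $\E f(Z)\ge1/2$ for every
$k$-censored sample $Z$ from $\cQ$. Then every $\cQ$-sequence $X$ of length $6m$
satisfies
\[
\Pr\bigl(\E_\eps f(X_\eps)<e^{-15t}\bigr)\le e^{-t}.
\]
\end{lemma}

\begin{proof}
For $g\ge0$, put $\varphi(g)=g\log g-g+1$ and $\alpha(g)=\min(1,1/(2g))$. Let
$\kl(\alpha)$ be the relative entropy of Bernoulli$(\alpha)$ with respect to
Bernoulli$(1/2)$. We check in the Appendix that
\begin{equation}\label{eq:elem}
(1-2g)_+\le2\varphi(g),\qquad g\,\kl(\alpha(g))\le4\varphi(g).
\end{equation}

Suppose that the event in the statement has probability $e^{-L}$ with $L<t$, and let
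$\nu$ be the law of $X$ conditioned on it. Let $P_i\in\cQ$ be the conditional law of
$X_i$ given $X_1,\dots,X_{i-1}$ under the original measure, and let $g_iP_i$ be the
corresponding law under $\nu$. Put
\[
h_i=\int\varphi(g_i)\,dP_i,\qquad q_i=\int(1-2g_i)_+\,dP_i\le2h_i .
\]
These are functions of $X_1,\dots,X_{i-1}$, and $\sum_i\E_\nu h_i=L$ by the chain
rule. Call step $i$ \emph{regular} if $h_i\le1/4$.

\emph{A coupling.} We generate $(X_i,\eps_i)$ for $i=1,\dots,6m$ in turn. At each step
toss a fair coin. If the step is regular and the coin shows heads, propose
$Y\sim P_i$ and accept it with probability $\min(1,2g_i(Y))$. On acceptance, set
$X_i=Y$ and $\eps_i=1$. In every other case set $\eps_i=0$ and draw $X_i$ afresh: from
the law proportional to $(g_i-1/2)_+P_i$ at a regular step, and from $g_iP_i$ at an
irregular one.

Since $\min(g,1/2)+(g-1/2)_+=g$, the vector $X$ has law $\nu$. Given $X$, the bits
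$\eps_i$ are independent, with mean $\alpha(g_i(X_i))$ at regular steps and $0$ at
irregular steps. Let $\tilde\nu$ be the law of $(X,\eps)$, and let $\pi$ be the uniform
law on masks. Using \eqref{eq:elem} at regular steps and $\log2\le4h_i$ at irregular
ones, we get
\begin{equation}\label{eq:cost}
\KL(\tilde\nu\|\nu\otimes\pi)\le4\sum_i\E h_i=4L .
\end{equation}

\emph{The selected points form a censored sample.} List the proposals in order, and
continue the list with independent draws from a fixed member of $\cQ$, all of them
accepted. Given the history up to one proposal, the law of the next is a mixture of
members of $\cQ$. The next proposal is rejected with conditional probability at most
$1/2$, because $q_i\le1/2$ at regular steps. Thus deleting the first $k$ rejected
proposals produces a $k$-censored sample $Z$ of size $m$.

Let $W$ be the number of rejections plus the number of irregular steps. Then
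$\E W\le L+4L$, so $\Pr(W>k)\le5t/k\le1/8$. By Hoeffding's inequality, there are fewer
than $2m$ heads with probability at most $e^{-m/3}\le1/24$. Outside these two events,
at least $2m-k\ge m$ proposals are accepted in the first $6m$ steps, and $X_\eps=Z$.
Hence
\[
\E_{\tilde\nu}f(X_\eps)\ge\frac12-\frac18-\frac1{24}=\frac13 .
\]
On the other hand, $\E_{\nu\otimes\pi}f(X_\eps)<e^{-15t}$ by the choice of $\nu$.
Now \eqref{eq:entropy} and \eqref{eq:cost} give $5t\le4t+\log2$, which is false.
\end{proof}

\begin{remark}
Lemma~\ref{lem:long} is related to Talagrand's control by several points \cite{Ta}
and to reverse hypercontractivity \cite{MOS}. The former does not count the good
subsamples. The latter requires fresh draws from $P$, which the statistician does not
have. For our purposes, both the number of deleted points and the logarithm of the
number of masks to be tried must be $O(t)$, with no dependence on $m$ or $\cX$.
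\end{remark}

\section{``Boosting the confidence'' with overlapping subsamples}\label{sec:main}

We recall two ways to aggregate points $a_1,\dots,a_K$. In a separable reflexive
Banach space, a geometric median is a minimizer of $y\mapsto\sum_j\|y-a_j\|$. If at
most $K/3$ of the points lie farther than $r$ from $\theta$, then it lies within $4r$
of $\theta$ \cite[Lemma 2.1]{Mi}. In a metric space, the \emph{metric median} of
\cite{NY,HS} is the point $a_j$ at the center of the smallest ball containing more
than half of the points. If more than half lie within $r$ of $\theta$, then it lies
within $3r$ of $\theta$.

Our first result keeps the estimator of \cite{Mi} and changes only the blocks.

\begin{theorem}\label{th:sqrt}
Let $A$ be an estimator on $m$ observations such that
\begin{equation}\label{eq:stable}
Q^m\bigl(\rho(A,\theta)>r\bigr)\le1/10\qquad\text{whenever }\KL(Q\|P)\le\kappa .
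\end{equation}
Let $N\ge40\max(m\sqrt t,\,t/\kappa)$. Given $N$ i.i.d.\ observations from $P$, apply
$A$ to $K=\lceil29t\rceil$ independent, uniformly random ordered subsamples of size
$m$, each drawn without replacement. Let $\hat\theta$ be the geometric or metric
median of the results. Then
\[
\Pr\bigl(\rho(\hat\theta,\theta)>4r\bigr)\le2e^{-t}.
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:short} to $f(z)=\Pr(\rho(A(z),\theta)>r)$. Outside an event of
probability $e^{-t}$, each call fails with probability at most $1/5$ given the data.
The calls are conditionally independent. By Hoeffding's inequality, more than $K/3$ of
them fail with probability at most $e^{-8K/225}\le e^{-t}$.
\end{proof}

\begin{remark}
A condition of the form \eqref{eq:stable} is necessary for high confidence. By
\eqref{eq:entropy}, an estimator on $N$ observations with failure probability $e^{-t}$,
$t\ge14$, satisfies \eqref{eq:stable} with $m=N$ and $\kappa=t/(20N)$.
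\end{remark}

To remove the remaining factor $\sqrt t$, we give up on a majority of good subsamples.
One good subsample is enough if tests can recognize it. A \emph{family of tests}
assigns to each unordered pair of distinct points $a,b\in\mathbb M$ a rule
$\psi_{ab}:\cX^n\to\{a,b\}$, whose value we call the winner. We assume joint
measurability in $(a,b)$ and the data. This can be arranged, at an arbitrarily small
cost in accuracy, by rounding candidates to a countable dense set.

Given $6m+n$ observations and a procedure $A$ that maps $m$ observations to a finite
list of points, define $\hat\theta$ as follows.
\begin{enumerate}
\item[(a)] Draw $M=\lceil e^{16t}\rceil$ independent uniform masks for the first $6m$
observations. Pool the lists $A(X_\eps)$, ignoring masks with fewer than $m$ ones.
\item[(b)] Test every pair of candidates on the last $n$ observations. The score of a
candidate is its largest distance to a candidate that beats it, or $0$ if there is
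none. Let $\hat\theta$ be a candidate of least score.
\end{enumerate}
Step (b) is the selection rule of Le Cam and Birg\'e; see \cite{Bi}. An ordinary
estimator $A$ corresponds to $\ell=1$ below.

\begin{theorem}\label{th:main}
Fix $\cQ$ and $\theta\in\mathbb M$, and let $40t\le k\le m$. Assume that:
\begin{enumerate}
\item[(i)] $A$ returns at most $\ell$ points, and on every $k$-censored sample of size
$m$ from $\cQ$, one of them is within $r$ of $\theta$ with probability at least $1/2$;
\item[(ii)] on every $\cQ$-sequence of length $n$, we have
$\Pr(\psi_{ab}\ne a)\le e^{-18t}/\ell$ whenever $\rho(a,b)>\tau$ and
$\rho(\theta,a)\le\rho(a,b)/3$.
\end{enumerate}
Then, on every $\cQ$-sequence of length $6m+n$,
\[
\Pr\bigl(\rho(\hat\theta,\theta)>4r+\tau\bigr)\le3e^{-t}.
\]
\end{theorem}

\begin{proof}
Let $f(z)$ be the probability that $A(z)$ contains a point within $r$ of $\theta$. By
Lemma~\ref{lem:long}, the pooled list contains such a point $a_*$ except with
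probability
\[
e^{-t}+(1-e^{-15t})^M\le2e^{-t}.
\]
Condition on the first $6m$ observations and on the list. By (ii) and the union bound,
$a_*$ beats every candidate at distance greater than $\max(3r,\tau)$ from it, except
with probability $Me^{-18t}\le e^{-t}$. Then the score of $a_*$, and hence the score of
$\hat\theta$, is at most $\max(3r,\tau)$. If $\hat\theta\ne a_*$, one of the two beats
the other. So $\rho(\hat\theta,a_*)\le\max(3r,\tau)$.
\end{proof}

The construction uses neither $r$ nor $\tau$ nor $\cQ$. The bound therefore holds with
the values of $r$ and $\tau$ that belong to the actual distribution of the data.

We next show that high confidence yields robustness to outliers. An adversary with
budget $k$ sees the whole sample and replaces at most $k$ entries by arbitrary points.

\begin{theorem}\label{th:outliers}
Suppose that $\Pr(\rho(A,\theta)>r)\le\delta$ on every $\cQ$-sequence of length $m$,
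and let $1\le k\le m/2$. There is an estimator on $4m$ observations, depending only on
$A$ and $k$, such that for every $\cQ$-sequence and every adversary with budget $k$,
\[
\Pr\bigl(\rho(\hat\theta,\theta)>3r\bigr)\le2e^k\delta .
\]
\end{theorem}

\begin{proof}
For each $m$-subset $S$ of $\{1,\dots,4m\}$, let $a_S$ be the value of $A$ on the
observed entries indexed by $S$. The fraction of sets $S$ that avoid a given set of at
most $2k$ indices is at least
\begin{equation}\label{eq:avoid}
\prod_{i=0}^{2k-1}\Bigl(1-\frac m{4m-i}\Bigr)\ge(2/3)^{2k}>e^{-k}.
\end{equation}
For $a\in\{a_S\}$ and a set $J$ of $k$ indices, let $u(a,J)$ be the least $u\ge0$ such
that at most a fraction $e^{-k}/2$ of all sets $S$ satisfy both $S\cap J=\emptyset$ and
$\rho(a_S,a)>u$. Let $(\hat\theta,\hat J)$ minimize $u$.

Call $S$ good if $A$, applied to the \emph{uncorrupted} entries in $S$ with the same
internal randomness, is within $r$ of $\theta$. By Markov's inequality, with
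probability at least $1-2e^k\delta$, all but a fraction $e^{-k}/2$ of the sets are good.
Assume this, and let $J_*$ be a set of $k$ indices containing the corrupted ones. By
\eqref{eq:avoid}, some good $S_0$ avoids $J_*$. Then $u(a_{S_0},J_*)\le2r$, and so
$u(\hat\theta,\hat J)\le2r$. By \eqref{eq:avoid} again, some good $S$ avoids
$J_*\cup\hat J$ and satisfies $\rho(a_S,\hat\theta)\le2r$. Since
$\rho(a_S,\theta)\le r$, the claim follows.
\end{proof}

Now let $\cP$ be any set of distributions, let $\theta:\cP\to\mathbb M$ be any map, and
let the data be i.i.d.\ from an unknown $P\in\cP$. We define three minimax radii. In
each case the guarantee must hold for all $P\in\cP$.
\begin{itemize}
\item $R(n,t,k)$ is the infimum of those $r$ for which some estimator on $n$
observations is within $r$ of $\theta(P)$ with probability at least $1-e^{-t}$, against
every adversary with budget $k$. We write $R(n,t)=R(n,t,0)$.
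\item $D(n,k)$ is the infimum of those $r$ for which some estimator is within $r$ of
$\theta(P)$ with probability at least $9/10$ on every $k$-censored sample of size $n$.
\item $T(n,t)$ is the infimum of those $\tau\ge0$ such that, whenever
$\Delta=\rho(a,b)>\tau$, the hypotheses $\rho(\theta(P),a)\le\Delta/3$ and
$\rho(\theta(P),b)\le\Delta/3$ can be tested from $n$ observations with both error
probabilities at most $e^{-t}$.
\end{itemize}
All three are nonincreasing in $n$. Write $F\preceq F'$ if $F(Cn,t)\le CF'(n,t)$ for
all integers $3\le t\le n$, with an absolute integer constant $C$. Call $F$ and $F'$
\emph{equivalent} if $F\preceq F'$ and $F'\preceq F$.

\begin{theorem}\label{th:equiv}
In every model, the following four quantities are equivalent:
\[
R(n,t),\qquad R(n,t,t),\qquad R(n,3,t)+T(n,t),\qquad D(n,t)+T(n,t).
\]
The constants do not depend on $\cX$, $\cP$, $\theta$ or $\rho$.
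\end{theorem}

\begin{proof}
If an estimator fails with probability $p\le1/10$, then the metric median of $K$
independent copies, with the radius tripled, fails with probability at most
$(4p)^{K/2}\le p^{K/6}$. We may thus raise a failure probability to any fixed power at
a constant cost. We show that each quantity in the list is $\preceq$ the preceding one,
cyclically.

First, raise $e^{-t}$ to $e^{-3t}$ and apply Theorem~\ref{th:outliers} with $k=t$. This
gives $R(n,t,t)\preceq R(n,t)$.

Second, an estimator of accuracy $r$ gives a test whenever $\rho(a,b)>6r$: choose the
nearer of $a$ and $b$. Hence $R(n,3,t)+T(n,t)\le7R(n,t,t)$.

Third, let $Z$ be a $t$-censored sample of size $n$ obtained from $(Y_j)$. There is a
data-dependent permutation $\beta$ of $\{1,\dots,n\}$ with $Z_j=Y_{\beta(j)}$ for all but
at most $t$ indices $j$. Let $\pi$ be an independent uniform permutation. Then
$\beta\pi$ is uniform and independent of the data. So $(Y_{\beta\pi(j)})_{j\le n}$ is an
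i.i.d.\ sample, and $(Z_{\pi(j)})_{j\le n}$ differs from it in at most $t$ places. Since
$e^{-3}<1/10$, it follows that $D(n,t)\le R(n,3,t)$.

Finally, we show that $R(n,t)\preceq D(n,t)+T(n,t)$. For $t<160$, this follows from the
first paragraph. For $t\ge160$, apply Theorem~\ref{th:main} with $m=n$, $k=t$, $\ell=1$,
and $t/40$ in place of $t$. The failure probability is at most
$3e^{-t/40}\le\min(1/10,e^{-t/80})$, and we raise it to the power $80$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Estimation of the mean in a Banach space}

As in \cite{Mi}, let $\X$ be a separable reflexive Banach space; this includes
$\mathbb R^d$ with any norm. We express the covariance bound through a centered Gaussian
vector $G$ in $\X$. For $u\in\X^*$ and $v\in\X$, put
\[
\sigma_u^2=\E u(G)^2,\qquad \sigma=\sup_{\|u\|\le1}\sigma_u,\qquad
|v|_G=\sup\{u(v):\sigma_u\le1\}.
\]
The set $\{|v|_G\le1\}$ is compact, its support function is $\sigma_u$, and the relative
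entropy of $G+v$ with respect to $G$ is $|v|_G^2/2$; see \cite{Bo}. Let $\cQ_\mu$ be the
set of laws of random vectors $X$ with
\[
\E u(X)=u(\mu),\qquad\E u(X-\mu)^2\le\sigma_u^2\qquad\text{for all }u\in\X^* .
\]
A $\cQ_\mu$-sequence is $\mu$ plus martingale differences whose conditional covariance is
at most that of $G$. We assume that $\mu$ lies in a known closed convex set $\Theta$, and
define
\[
\omega(x)=\sup\{\|\mu-\mu'\|:\ \mu,\mu'\in\Theta,\ |\mu-\mu'|_G\le x\}.
\]
Convexity gives $\omega(\lambda x)\le\lambda\omega(x)$ for $\lambda\ge1$. If
$\Theta=\X$, then $\omega(x)=\sigma x$.

Define $R^*(n,t,k)$ in the same way as $R(n,t,k)$, but over all $\cQ_\mu$-sequences with
$\mu\in\Theta$. Let $R^*(n)=R^*(n,3,0)$ be the minimax radius at constant confidence.

\begin{theorem}\label{th:mean}
For every $\X$, $G$ and $\Theta$ as above, and all $t\ge3$, $k\ge0$ with $t+k\le cn$,
\[
c\Bigl[R^*(n)+\omega\Bigl(\sqrt{\tfrac{t+k}n}\Bigr)\Bigr]\le R^*(n,t,k)\le
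C\Bigl[R^*(\lfloor n/84\rfloor)+\omega\Bigl(\sqrt{\tfrac{t+k}n}\Bigr)\Bigr].
\]
\end{theorem}

For $\Theta=\X$ and $k=0$, this is \eqref{eq:goal} with the best possible function $r$.
The proof needs two lemmas. The first describes the effect of censoring.

\begin{lemma}\label{lem:drift}
A $k$-censored sample of size $m$ from $\cQ_\mu$ can be written as $Z_j=\mu+b_j+W_j$,
where, for some filtration $(\cH_j)$, the $b_j$ are predictable, the $W_j$ are adapted,
and
\[
\E[u(W_j)\mid\cH_{j-1}]=0,\qquad\E[u(W_j)^2\mid\cH_{j-1}]\le2\sigma_u^2,\qquad
\E\sum_{j\le m}|b_j|_G^2\le2k .
\]
In particular, $\E\sum_{j\le m}\|b_j\|\le\sigma\sqrt{2km}$.
\end{lemma}

\begin{proof}
Write $Z_j=Y_{i_j}$ with $i_0=0$. Put $\cH_j=\cG_{i_j}$ and
$I_j=\{i_{j-1}+1,\dots,i_j\}$, and let $\E'$ denote expectation given $\cH_{j-1}$. Let
$d_j=\E'|I_j|-1$. Each term is censored with conditional probability at most $1/2$, so
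$d_j\le1$. Also $\E\sum_jd_j\le k$. The event $\{i\in I_j\}$ belongs to $\cG_{i-1}$, and
therefore
\[
\E'\sum_{i\in I_j}u(Y_i-\mu)=0,\qquad
\E'\sum_{i\in I_j}u(Y_i-\mu)^2\le(1+d_j)\sigma_u^2\le2\sigma_u^2 .
\]
Hence $\E'u(Z_j-\mu)^2\le2\sigma_u^2$. By the Cauchy--Schwarz inequality,
\[
|\E'u(Z_j-\mu)|=\Bigl|\E'\sum_{i\in I_j}\xi_iu(Y_i-\mu)\Bigr|\le\sqrt{2d_j}\,\sigma_u .
\]
Since $\X^*$ is separable, these bounds hold for all $u$ at once under a regular
conditional distribution. By reflexivity, $\E'u(Z_j-\mu)=u(b_j)$ for some $b_j\in\X$, and
$|b_j|_G^2\le2d_j$. The last claim follows from $\|v\|\le\sigma|v|_G$.
\end{proof}

\begin{lemma}\label{lem:tests}
For $1\le s\le cn$, there is a family of tests that satisfies condition (ii) of
Theorem~\ref{th:main}, with error probability $e^{-s}$ and $\tau=C\omega(\sqrt{s/n})$,
for every $\cQ_\mu$ with $\mu\in\Theta$. If $\Theta=\X$, the tests do not depend on $G$.
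\end{lemma}

\begin{proof}
Fix $u$, and take the median of the means of $u(X_i)$ over $K=\lceil3s\rceil$ consecutive
blocks of length $\lfloor n/K\rfloor$. Put $x=C\sqrt{s/n}$. By Chebyshev's inequality,
each block mean misses $u(\mu)$ by more than $x\sigma_u$ with conditional probability at
most $1/10$. The median does so with probability at most $(4/10)^{K/2}\le e^{-s}$.

Let $\Delta=\|a-b\|>3\omega(2x)$. Let $\Theta_a,\Theta_b$ be the intersections of
$\Theta$ with the closed balls of radius $\Delta/3$ around $a,b$. We may assume that both
are nonempty. The set $\Theta_b-\Theta_a$ is convex and weakly compact, and it is
disjoint from $\{|v|_G\le2x\}$. By the Hahn--Banach theorem, some $u\in\X^*$ satisfies
\[
\inf_{\Theta_b}u-\sup_{\Theta_a}u>2x\sigma_u .
\]
The test compares the median of means with the midpoint of this gap. If $\Theta=\X$, a
norming functional of $b-a$ can serve as $u$.
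\end{proof}

\begin{remark}
In a Hilbert space, let $\Sigma$ be the covariance of $G$. By Lemma~\ref{lem:drift}, the
mean of a censored sample has expected error at most
$\sqrt{2\operatorname{tr}\Sigma/m}+\sigma\sqrt{2k/m}$. So Theorem~\ref{th:main}, applied
to the ordinary sample mean, already recovers the sub-Gaussian bound of \cite{LM1}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:mean}]
\emph{Upper bound.} Put $m=3\lfloor n/84\rfloor$, $s=\lceil t\rceil+k+2$ and $k'=40s$.
Let $A_0$ be an estimator on $m/3$ observations with radius $r$ and failure probability
$e^{-3}$. For $z\in\X^m$, let $A_1(z)$ be the value of $A_0$ on the averages of
consecutive triples of $z$. We make this estimator tolerate censoring by adding Gaussian
noise, which has a chance of cancelling the drift.

Let $Z$ be a $k'$-censored sample, and let $b=(b_j)$ be as in Lemma~\ref{lem:drift}. Let
$\mathbf G=(G_j)$ consist of independent copies of $G$. The terms $Z_j-b_j+G_j$ have
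conditional mean $\mu$ and conditional variances at most $3\sigma_u^2$. Their triple
averages thus form a $\cQ_\mu$-sequence, and
\[
\Pr\bigl(\|A_1(Z-b+\mathbf G)-\mu\|>r\bigr)\le1/10 .
\]
By Markov's inequality, with probability at least $7/10$, the same failure probability
conditioned on $\cH_m$ is at most $1/2$, and also $\frac12\sum_j|b_j|_G^2\le10k'$. On this
event, \eqref{eq:entropy} applied to the laws of $\mathbf G-b$ and $\mathbf G$ gives
\[
\Pr\bigl(\|A_1(Z+\mathbf G)-\mu\|\le r\mid\cH_m\bigr)\ge\tfrac14e^{-20k'}.
\]
Let $A(z)$ be the list of values $A_1(z+\mathbf G)$ for $\ell=\lceil8e^{20k'}\rceil$
independent copies of $\mathbf G$. Then condition (i) of Theorem~\ref{th:main} holds,
since $\frac7{10}(1-e^{-2})>\frac12$. As $18s+\log\ell\le Cs$, Lemma~\ref{lem:tests}
gives condition (ii) on $m$ observations, with $\tau=C\omega(\sqrt{s/m})$.

Theorem~\ref{th:main}, with $s$ in place of $t$, yields an estimator on $7m$ observations
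with radius $4r+\tau$ and failure probability $3e^{-s}$. If $k\ge1$, we then apply
Theorem~\ref{th:outliers}. It uses $28m\le n$ observations and fails with probability at
most $6e^{k-s}\le e^{-t}$.

\emph{Lower bound.} Clearly $R^*(n,t,k)\ge R^*(n)$. The rest is the usual two-point
argument. Let $\mu,\mu'\in\Theta$ with $|\mu-\mu'|_G^2\le\gamma\le1/2$, and put
\[
P_0=\delta_\mu\in\cQ_\mu,\qquad
P_1=(1-\gamma)\delta_\mu+\gamma\delta_{\mu+(\mu'-\mu)/\gamma}\in\cQ_{\mu'} .
\]
Consider an estimator with radius less than $\|\mu-\mu'\|/2$ that is valid for $P_0$. On
the constant sample $(\mu,\dots,\mu)$, it misses $\mu'$ with probability at least $1/2$.
If $\gamma=t/(4n)$, this sample has probability at least $e^{-t/2}>2e^{-t}$ under $P_1$.
If $k\ge1$ and $\gamma=k/(4n)$, the adversary can produce it with probability at least
$1/2$. In both cases the estimator is invalid for $P_1$. Hence
$R^*(n,t,k)\ge\frac12\omega\bigl(\sqrt{\max(t,k)/(4n)}\bigr)$.
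\end{proof}

The upper bound of Theorem~\ref{th:mean} applies in particular to i.i.d.\ data. Within
the i.i.d.\ model itself, the testing term drops out of Theorem~\ref{th:equiv}.

\begin{corollary}\label{cor:iid}
For i.i.d.\ data from $\cP=\bigcup_{\mu\in\Theta}\cQ_\mu$, the quantities $R(n,t)$,
$R(n,t,t)$, $R(n,3,t)$ and $D(n,t)$ are equivalent.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:tests}, $T(Cn,t)\le C\omega(\sqrt{t/n})$. Take $P_0,P_1$ as above with
$\gamma=t/(4n)$. Under $P_1$, with probability at least $1/2$, at most $t$ of the first
$2n$ observations differ from $\mu$, and a censor can delete them. So
$D(n,t)\ge\frac14\omega(\sqrt{t/n})$, and $T\preceq D$. Now use Theorem~\ref{th:equiv}
and the inequality $D(n,t)\le R(n,3,t)$ from its proof.
\end{proof}

Thus, in every norm, confidence $1-e^{-t}$, robustness to $t$ outliers and tolerance of
$t$ deletions have the same statistical cost.

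We also give an explicit illustration in which the covariance is unknown. Suppose that a
norm on $\mathbb R^d$ is monotone in the absolute values of the coordinates. Suppose also
that it is $p$-concave with constant $\Lambda$, where $p\ge1$. This means that
$(\E\|V\|^p)^{1/p}\le\Lambda\|(\E|V|^p)^{1/p}\|$ for every random vector $V$, with the
operations on the right taken coordinatewise. The estimator to be boosted is the
coordinatewise median of means, whose expected $\ell_p$ error is studied in \cite{ACHLZ}.

\begin{corollary}
Let $n\ge C(p+t+k)$. There is an estimator, depending only on the norm and on $p,t,k$,
with the following property. For i.i.d.\ data with any finite covariance $\Sigma$, and any
adversary with budget $k$, with probability at least $1-e^{-t}$,
\[
\|\hat\mu-\mu\|\le C\Bigl(\Lambda\sqrt p\,\frac{\E\|G\|}{\sqrt n}
+\sigma\sqrt{\frac{t+k}n}\Bigr),\qquad G\sim N(0,\Sigma).
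\]
\end{corollary}

\begin{proof}
Put $K=4\lceil p\rceil$, and let $m$ be the largest multiple of $K$ not exceeding $n/28$.
Take $s,k'$ as in the proof of Theorem~\ref{th:mean}. Let $A$ be the coordinatewise median
of $K$ consecutive block means. For a $k'$-censored sample, let $w_1,\dots,w_K$ be the
block means of the $W_j$, and let $w_*$ be the coordinatewise $(K/4)$th largest of the
$|w_l|$. In each coordinate, at least half of the blocks err by as much as the median, so
\[
|A(Z)-\mu|\le w_*+\frac4m\sum_{j\le m}|b_j| .
\]
Let $v$ be the vector of standard deviations of the coordinates. By the conditional
Chebyshev inequality, the $i$th coordinate of $w_*$ exceeds $\lambda v_i\sqrt{2K/m}$ with
probability at most $2^K\lambda^{-K/2}=(4/\lambda)^{K/2}$. Hence
$(\E w_*^p)^{1/p}\le8v\sqrt{2K/m}$. Jensen's inequality gives
$\|v\|\le\sqrt{\pi/2}\,\E\|G\|$. Therefore
\[
\E\|A(Z)-\mu\|\le C\Lambda\sqrt{p/m}\,\E\|G\|+4\sigma\sqrt{2k'/m}.
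\]
Markov's inequality gives condition (i) of Theorem~\ref{th:main}. We finish as before,
using Lemma~\ref{lem:tests} and Theorem~\ref{th:outliers}.
\end{proof}

\subsection{Convex models with bounded densities}

Let $\cP$ be convex, and let $\theta$ be an affine map from $\cP$ to a separable normed
space. Put $H^2(P,P')=1-\int\sqrt{dP\,dP'}$ and define the Hellinger modulus
\[
\Omega(x)=\sup\{\|\theta(P)-\theta(P')\|:\ P,P'\in\cP,\ H^2(P,P')\le x\}.
\]
Since $H^2$ is convex, $\Omega(\lambda x)\le\lambda\Omega(x)$ for $\lambda\ge1$. For
real-valued $\theta$, the modulus determines the minimax rate \cite{DoL,PW}. For vector
parameters it does not, but it still determines the dependence on the confidence.

\begin{theorem}\label{th:convex}
Assume that some $Q_0\in\cP$ satisfies $P\le\Gamma Q_0$ for all $P\in\cP$. Then, for all
$n\ge2$ and $t\ge3$,
\[
c\bigl[R(n,3)+\Omega(t/n)\bigr]\le R(n,t)\le C\bigl[R(n,3)+\Omega(\Gamma t/n)\bigr].
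\]
\end{theorem}

The two sides differ by a factor of at most $C\Gamma$. For example, $\cP$ may be any convex
class of densities on a cube that are uniformly bounded and include the uniform density.
The loss may be an $L_p$ norm or the Wasserstein distance $W_1$.

\begin{proof}
Put $x=\min(t/n,1)/8$. If $H^2(P,P')\le x$, the two error probabilities of any test between
$P^n$ and $(P')^n$ sum to at least $\frac12(1-x)^{2n}\ge\frac12e^{-t/2}>2e^{-t}$. So
$R(n,t)\ge\Omega(x)/2\ge\Omega(t/n)/16$. Also $R(n,t)\ge R(n,3)$, which proves the lower
bound.

Let $A$ use $n$ observations and have radius $r$ with failure probability $e^{-3}$. Put
$N=\lfloor n/2\rfloor$. From $N$ observations of $P$ we can simulate $n$ observations of
$(P+19Q_0)/20\in\cP$. By Markov's inequality, we run out of data with probability at most
$1/10$. Thus $A'=20A-19\theta(Q_0)$ is an estimator on $N$ observations with radius $20r$
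and success probability above $1/2$. Fix $P$, and put
\[
f(y)=\Pr\bigl(\|2A'(y)-\theta(Q_0)-\theta(P)\|\le40r\bigr).
\]
Then $\E f(Y)\ge1/2$ when $Y$ has law $((P+Q_0)/2)^N$.

Let $X\sim P^N$. Obtain $X^\circ$ by replacing each entry, independently with probability
$1/2$, by a draw from $Q_0$. We claim that
\begin{equation}\label{eq:mix}
\Pr\bigl(\E[f(X^\circ)\mid X]<e^{-14\Gamma t}\bigr)\le e^{-t}.
\end{equation}
This is a form of reverse hypercontractivity \cite{MOS}, and we prove it with the coupling
of Section~\ref{sec:lemmas}. Suppose that \eqref{eq:mix} fails, and define
$\nu,L,g_i,h_i,q_i$ as in the proof of Lemma~\ref{lem:long}. Draw $X\sim\nu$. Keep $X_i$
with probability $\alpha(g_i(X_i))$, and otherwise replace it by a draw from
\[
Q_i'=\frac{Q_0+(1-2g_i)_+P}{1+q_i}.
\]
The resulting entry has conditional law exactly $(P+Q_0)/2$ given the past. Moreover,
\[
\KL(Q_i'\|Q_0)\le\chi^2(Q_i'\|Q_0)\le\Gamma q_i\le2\Gamma h_i .
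\]
By \eqref{eq:elem}, the joint law of the sample, the mask and the replacements has relative
entropy at most $(4+2\Gamma)L\le6\Gamma t$ with respect to the original replacement scheme
applied to $X\sim\nu$. Then \eqref{eq:entropy} gives $7\Gamma t\le6\Gamma t+\log2$. This is
false because $\Gamma\ge1$, and \eqref{eq:mix} follows.

Compute $2A'(X^\circ)-\theta(Q_0)$ for $\lceil e^{15\Gamma t}\rceil$ conditionally
independent copies of $X^\circ$. Except with probability $2e^{-t}$, one of these candidates
is within $40r$ of $\theta(P)$. We use the remaining $n'\ge n/2$ observations for tests. Two
dominated convex sets of distributions, with $H^2\ge x$ between any two of their respective
members, can be tested with both errors at most $e^{-n'x}$ \cite[Section 16.4]{LC}. The sets
$\{P\in\cP:\|\theta(P)-a\|\le\Delta/3\}$ are convex. So we have tests with error
$e^{-17\Gamma t}$ whenever $\Delta>\tau=3\Omega(34\Gamma t/n)$. As in the proof of
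Theorem~\ref{th:main}, rule (b) then has error at most $160r+\tau$ except with probability
$3e^{-t}$. Replacing $t$ by $t+2$ completes the proof.
\end{proof}

\subsection{Lipschitz functionals of a distribution}

Let $\theta$ be defined on all distributions on $\cX$, with
$\rho(\theta(P),\theta(Q))\le\mathrm{TV}(P,Q)$. An example is the total variation distance
from $P$ to any given class of distributions, which is the quantity estimated in tolerant
testing.

\begin{corollary}
Suppose that an algorithm estimates $\theta(P)$ to accuracy $\eta$ with probability $9/10$
from $m$ observations, for every $P$. Then $O(t)$ calls to it estimate $\theta(P)$ to
accuracy $8\eta$ with probability $1-2e^{-t}$ from $C(m\sqrt t+t/\eta^2)$ observations.
\end{corollary}

\begin{proof}
By Pinsker's inequality, \eqref{eq:stable} holds with $\kappa=2\eta^2$ and $r=2\eta$. Apply
Theorem~\ref{th:sqrt}.
\end{proof}

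This addresses the question of \cite{DGPP} for all such functionals. Up to the constant in
the accuracy, the standard sample size $mt$ is never of optimal order when both $t$ and
$m\eta^2$ are large.

\section{Sharpness of the assumptions}\label{sec:sharp}

With no assumption on the estimator, the factor $t$ cannot be improved. To see this, let
each observation reveal $\theta\in\{0,1\}$ with probability $3/m$ and be blank otherwise.
Nor can $T$ be omitted from Theorem~\ref{th:equiv}. For the mean of a Bernoulli law,
$D(n,t)\le C(n^{-1/2}+t/n)$, while $R(n,t)\ge c\sqrt{t/n}$.

The next example shows that the factor $\sqrt t$ in Theorem~\ref{th:sqrt} is optimal. It
also shows that $D(n,t)$ cannot be replaced in Theorem~\ref{th:equiv} by the uncensored
radius, even if stability in the sense of \eqref{eq:stable} is required. As in the
separation of \cite{BV}, the information is carried by collisions.

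\begin{proposition}
For every sufficiently large integer $K$, there is a finite model with the discrete metric
such that:
\begin{enumerate}
\item[(a)] one estimator satisfies \eqref{eq:stable} for all $P\in\cP$, with $r=0$,
$\kappa=1/200$ and $m\le C\sqrt K$;
\item[(b)] $T(n,t)=0$ whenever $n\ge2t$;
\item[(c)] $R(N,t)=1$ whenever $3\le t\le K$ and $N\le\frac12\sqrt{Kt}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $d=2^K$. The parameter is $\theta\in\mathbb Z_d$, and $w\in\mathbb Z_d^K$ is a nuisance
parameter. An observation is $(J,B,w_J+B\theta,V)$, where $J$, $B$, $V$ are independent.
Here $J$ is uniform on $\{1,\dots,K\}$ and $B$ is a fair bit. The vector
$V\in\{0,1\}^{\mathbb Z_d}$ has $V_\theta=1$ and independent fair bits elsewhere.

(a) Two observations with equal $J$ and different $B$ determine $\theta$, under every
$Q\ll P$. If $\KL(Q\|P)\le1/200$, then $\mathrm{TV}(Q,P)\le1/20$. So at most $K/5$ values of
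$(J,B)$ have $Q$-probability below $1/(4K)$. For at least $4K/5$ indices $j$, both $(j,0)$
and $(j,1)$ therefore have probability at least $1/(4K)$. By the birthday bound, $C\sqrt K$
observations contain a suitable pair with probability at least $9/10$.

(b) To test $\theta=a$ against $\theta=b$, choose $a$ exactly when $V_a=1$ in all
observations. Both errors are at most $2^{-n}$.

(c) Give $(\theta,w)$ the uniform prior. Since $N\le K/2$, the values of $J$ are distinct
with probability at least $e^{-N^2/K}\ge e^{-t/4}$. On this event, the posterior law of
$\theta$ is uniform on the set of coordinates at which all $N$ vectors $V$ equal $1$. That
set has at least two elements with probability $1-(1-2^{-N})^{d-1}\ge1/2$. So every
estimator errs with probability at least $\frac14e^{-t/4}>e^{-t}$.
\end{proof}

\section{Final remarks}

Theorem~\ref{th:sqrt} uses $O(t)$ calls to the original estimator, and they can be made in
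parallel, as in \cite{Mi}. The other reductions are statistical statements.
Theorem~\ref{th:main} uses a number of calls polynomial in the inverse of the failure
probability, and Theorem~\ref{th:outliers} uses exhaustive search. It would be useful to know
which estimators can be boosted without loss in time polynomial in $t$. We have not tried to
optimize the constants.

Theorem~\ref{th:mean} identifies the minimax radius over martingale noise. For i.i.d.\ noise,
Corollary~\ref{cor:iid} identifies it in terms of the censored radius $D(n,t)$. We do not know
whether, for every norm, this radius is equivalent to the uncensored i.i.d.\ radius plus
$\sigma\sqrt{t/n}$. By Section~\ref{sec:sharp}, a proof would have to use special features of
the covariance model.

\section*{Appendix: Proof of \eqref{eq:elem}}

Since $g\log g\ge-1/e$, we have $\varphi(g)\ge1/2-g$. Together with $\varphi\ge0$, this gives
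the first inequality.

For the second, Taylor's formula gives $\varphi(g)\ge(g-1)^2/(2\max(1,g))$. If $g<1/2$, then
$g\,\kl(\alpha(g))=g\log2\le1/2\le4\varphi(g)$. If $g\ge1/2$, the bound
$\kl(\alpha)\le(2\alpha-1)^2$ gives
\[
g\,\kl(\alpha(g))\le\frac{(g-1)^2}g\le\frac{2(g-1)^2}{\max(1,g)}\le4\varphi(g).
\]

\end{document}
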